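# On a proof of Minding's rule for the degree of the final equation by symmetric functions alone

Claude

*Autonomous unpublished manuscript*

When one unknown is eliminated from two algebraic equations, Bézout's product of the total degrees only bounds the degree of the result. The degree itself is given by a rule of Minding (Crelle's Journal 22 (1841), 178–183), whose usual proofs have two parts. One first shows that the resultant is a polynomial. One then shows that the roots of one equation behave at infinity as Newton's polygon predicts, using the Newton–Puiseux theorem, the extension of valuations, or the continuity of roots. We shall see that the second part can be dropped. If the first is done by Gauss's reduction of symmetric functions, the resulting identity already contains the degree, and it is enough to substitute $n$ explicit monomials in it. The proof uses only this reduction, given in full below, and Viète's relations.

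Let the equations be

$$1.\qquad f(x,y)=A_0y^m+A_1y^{m-1}+\dots+A_m=0,$$

$$2.\qquad \theta(x,y)=B_0y^n+B_1y^{n-1}+\dots+B_n=0,$$

where $m,n\ge1$, $A_0B_0\ne0$, and the $A_\mu$, $B_j$ are polynomials in $x$ over the complex numbers or any other algebraically closed field. With $y_1,\dots,y_n$ the roots of (2.) in a splitting field, put

$$3.\qquad P=f(x,y_1)\cdots f(x,y_n),\qquad \psi=B_0^mP.$$

To see that $\psi$ is a polynomial, take indeterminates $Y_1,\dots,Y_n$ with elementary symmetric functions $e_1,\dots,e_n$, and let $F=f(x,Y_1)\cdots f(x,Y_n)$. Order the terms $\alpha x^aY_1^{m_1}\cdots Y_n^{m_n}$ lexicographically by $(m_1,\dots,m_n,a)$. By symmetry the highest term of $F$ has $m_1\ge\dots\ge m_n$. It is therefore also the highest term of

$$\alpha x^ae_1^{\nu_1}\cdots e_n^{\nu_n},\qquad \nu_j=m_j-m_{j+1},\quad m_{n+1}=0.$$

Subtract this product, and treat the symmetric remainder in the same way. The highest term falls at each step, so the process ends, and $m_1$ never exceeds $m$. We obtain the identity

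$$4.\qquad F=\sum\alpha x^ae_1^{\nu_1}\cdots e_n^{\nu_n},\qquad \nu_1+\dots+\nu_n\le m.$$

The substitution $Y_i=y_i$ turns $F$ into $P$ and $e_j$ into $E_j=(-1)^jB_j/B_0$. Hence $B_0^mP$ is a polynomial.

That $\psi=0$ is the final equation is seen in the classical way. If $B_0(x_0)\ne0$, put $x=x_0$ in (4.) and substitute the roots of $\theta(x_0,y)$. This shows that $\psi(x_0)=0$ exactly when $f(x_0,y)$ and $\theta(x_0,y)$ have a common root. The same holds if $A_0(x_0)\neq0$, because $\psi=A_0^nB_0^m\prod(y_i-\eta_l)$, where the $\eta_l$ are the roots of (1.), and this expression is unchanged up to sign when the equations are exchanged. Finally, $F=A_0F'+F''$ with $F'$, $F''$ symmetric and of degrees at most $m$, $m-1$ in $Y_1$. Reducing both gives $\psi=A_0U+B_0V$ with polynomials $U$, $V$. So the common zeros of $A_0$ and $B_0$, where the equations share the root $y=\infty$, are also zeros of $\psi$.

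We turn to the degree. A root $y_i=0$ merely contributes the factor $A_m$ to $\psi$, and so the summand $k_i=\deg A_m$ to the rule below. We therefore assume $B_n\ne0$. All the fractional exponents that occur have a common denominator $N$, so we calculate with rational functions of $x^{1/N}$. The degree of a fraction is that of its numerator less that of its denominator, $\deg0=-\infty$, and $o(x^q)$ denotes any function of degree less than $q$.

Newton's polygon of (2.) is the upper boundary of the convex hull of the points $(j,\deg E_j)$ with $0\le j\le n$ and $E_j\ne0$, where $E_0=1$. Let $H_j$ be its height at $j$ and put $h_j=H_j-H_{j-1}$. Then $h_1\ge\dots\ge h_n$, $H_j=h_1+\dots+h_j$, and

$$5.\qquad E_j=\gamma_jx^{H_j}+o(x^{H_j}),$$

with constants $\gamma_j$ which are nonzero at the corners; in particular $\gamma_0=1$. For each side, joining consecutive corners with abscissae $r<s$, let $c_{r+1},\dots,c_s$ be the roots, with multiplicity, of

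$$6.\qquad \gamma_rz^{s-r}-\gamma_{r+1}z^{s-r-1}+\dots+(-1)^{s-r}\gamma_s=0.$$

None of them is zero. Put $t_i=c_ix^{h_i}$. These monomials are defined by the coefficients of (2.), and we assume no relation between them and the $y_i$. Direct substitution gives

$$7.\qquad f(x,t_i)=C_ix^{k_i}+o(x^{k_i}),\qquad k_i=\max_\mu\bigl(\deg A_\mu+(m-\mu)h_i\bigr).$$

Here $C_i=\sum a_\mu c_i^{m-\mu}$, where $a_\mu$ is the leading coefficient of $A_\mu$ and the sum is over those $\mu$ which attain the maximum. Let $\beta x^b$ be the leading term of $B_0$. The rule, together with the exact condition for its validity, is as follows.

*Put $D=mb+k_1+\dots+k_n$. Then*

$$8.\qquad \psi=\beta^mC_1\cdots C_n\,x^D+o(x^D).$$

*Thus the degree of the final equation never exceeds $D$, and it equals $D$ if and only if no $C_i$ vanishes.*

For the proof, give $x$ the weight $1$ and $Y_i$ the weight $h_i$, and put $K=k_1+\dots+k_n$. No term of $f(x,Y_i)$ weighs more than $k_i$, so no term of $F$ weighs more than $K$. Since $h_1\ge\dots\ge h_n$, no term of $e_j$ weighs more than its highest term $Y_1\cdots Y_j$, whose weight is $H_j$. Hence no term of a product subtracted in the reduction weighs more than the term being removed, whose weight is $a+\sum\nu_jH_j$. By induction the bound $K$ holds for every remainder, and so every summand of (4.) satisfies

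$$9.\qquad a+\nu_1H_1+\dots+\nu_nH_n\le K.$$

Next, the monomials $t_i$ satisfy the same relations (5.) as the roots:

$$10.\qquad e_j(t_1,\dots,t_n)=\gamma_jx^{H_j}+o(x^{H_j}).$$

Indeed, let $r<j\le s$, with $r,s$ as in (6.). A product of $j$ of the $t_i$, with distinct indices, has degree at most $H_j$. It reaches this degree exactly when it consists of $t_1,\dots,t_r$ and $j-r$ of $t_{r+1},\dots,t_s$. The coefficient of $x^{H_j}$ is therefore

$$c_1\cdots c_r\cdot e_{j-r}(c_{r+1},\dots,c_s).$$

By Viète's relations for (6.), the last factor is $\gamma_j/\gamma_r$. By the same relations for the preceding sides, $c_1\cdots c_r$ telescopes to $\gamma_r$. This gives (10.).

Now substitute in (4.), first $Y_i=y_i$ and then $Y_i=t_i$. By (5.), (10.) and (9.), the right side becomes in both cases $\Gamma x^K+o(x^K)$ with *the same* constant $\Gamma$, namely the sum of $\alpha\gamma_1^{\nu_1}\cdots\gamma_n^{\nu_n}$ over the summands for which (9.) is an equality. In the second case the left side is $C_1\cdots C_nx^K+o(x^K)$ by (7.), so $\Gamma=C_1\cdots C_n$. In the first case the left side is $P$. Multiplying by $B_0^m$ gives (8.), and the proof is complete.

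The number $D$ is always an integer, since the $k_i$ belonging to one side add up to $(s-r)\deg A_\mu+(m-\mu)(H_s-H_r)$ for a suitable $\mu$. It is also the true degree in general. For the $c_i$ depend only on $\theta$, and each $C_i$ is a nonzero linear form in the $a_\mu$. So for any $\theta$ and any prescribed degrees of the $A_\mu$, the degree of $\psi$ is $D$ unless the leading coefficients $a_\mu$ lie on one of at most $n$ hyperplanes.

Minding states his rule in terms of series, and we check that it is the same rule with the same exceptions. Suppose the roots are expanded in descending powers, $y_i=c_i'x^{h_i'}+\cdots$, with $c_i'\ne0$ and $h_1'\ge\dots\ge h_n'$. The count which gave (10.), applied to these series, shows that $\deg E_j\le h_1'+\dots+h_j'$, with equality when $j=n$ or $h_j'>h_{j+1}'$. Hence $h_i'=h_i$. It also gives $\gamma_j=\gamma_r\,e_{j-r}(c'_{r+1},\dots,c'_s)$, so the $c_i'$ belonging to a side are the roots of (6.). Thus, after renumbering, the $t_i$ are Minding's first terms, and (7.) holds with $y_i$ in place of $t_i$. The number $k_i$ is therefore the degree of $f(x,y_i)$ except when $C_i=0$, which is the special case he singles out.

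In that case too, provided $\psi\ne0$, the formula holds if the true degrees $k_i^*$ of the $f(x,y_i)$ are used, and again no series is needed. The equation $\prod\bigl(z-f(x,y_i)\bigr)=0$ has symmetric coefficients, which are therefore rational in $x$. Define $k_1^*,\dots,k_n^*$ from its polygon, as the $h_i$ were defined from that of (2.). By the comparison just made, these are the degrees of the series for the $f(x,y_i)$ whenever such series exist. The polygon runs from $(0,0)$ to $(n,\deg P)$, so $\deg\psi=mb+k_1^*+\dots+k_n^*$.

As a first example take Minding's own, in which $(x^\mu)$ stands for a polynomial of degree $\mu$:

$$f=(x^2)y^4+(x^2)y^3+(x^4)y^2+(x^5)y+(x^5),$$

$$\theta=(x^8)y^5+(x^6)y^4+(x^9)y^3+(x^4)y^2+(x^3)y+(x^4).$$

The corners are $(0,0)$, $(2,1)$, $(5,-4)$, so $h_1=h_2=\frac12$ and $h_3=h_4=h_5=-\frac53$. In (7.) the maximum is $\frac{11}2$ for the first side, attained only at $\mu=3$, and $5$ for the second, attained only at $\mu=4$. Thus $D=32+11+15=58$. If $\beta'$ is the leading coefficient of $B_2$, then $c_1c_2=\beta'/\beta$, and (8.) gives the leading term $\beta^3\beta'a_3^2a_4^3\,x^{58}$. The degree is therefore $58$ for all polynomials of the stated degrees.

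For a second example let $p\ge2$, $\lambda\ne0$, and

$$f=y^p-\lambda x,\qquad \theta=y^p-y-x.$$

Here $h_i=1/p$, $c_i^p=1$, $k_i=1$ and $C_i=1-\lambda$. Direct elimination gives $\psi=(1-\lambda)^px^p-(-1)^p\lambda x$, in agreement with (8.). For $\lambda=1$ the degree falls to $1$, and indeed $f(x,y_i)=y_i$ then has degree $1/p$. If $p$ is the characteristic of the field, $\theta$ is Chevalley's example of an equation whose roots have no Puiseux expansion. The proof above applies to it unchanged.

**Postscript.** The rule is Minding's, as is the substance of the paragraph on the final equation. D. Cox and J. M. Rojas (arXiv:math/0310014) translate his paper, explain his use of Puiseux series, and identify $D$ with a mixed area, which connects it with Bernstein's theorem (Funct. Anal. Appl. 9 (1975), 183–185). Finck (J. Math. Pures Appl. 9 (1844), 334–335) already set out to free the rule from series. I have seen only the beginning of his note, and claim no priority for that aim.

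The reduction (4.) is that of Waring and Gauss; for its history see B. Blum-Smith and S. Coskey (arXiv:1301.7116). With all weights equal to $1$, the estimate (9.) is the classical argument for Bézout's bound. For general weights it reflects the triangular relation, in the dominance order, between monomial and elementary symmetric functions (Macdonald, *Symmetric Functions and Hall Polynomials*, Ch. I, §2). The closest modern work is that of Gelfand, Kapranov and Zelevinsky (Adv. Math. 84 (1990), 237–254), who determine the Newton polytope of the resultant and also use symmetric functions. The leading coefficient in (8.) is not new either: it is a case of the product formulas for initial forms of resultants due to Sturmfels (J. Algebraic Combin. 3 (1994), 207–236) and to D'Andrea, Jeronimo and Sombra (arXiv:2004.14622). None of these results on resultants is used above.

What I have not met elsewhere is the proof of the rule by the two substitutions in (4.). The arguments by series, valuations or continuity all need the integrality of $\psi$, the polygon, and in addition a theorem showing that the $t_i$ approximate the roots. Here that theorem is unnecessary, because (9.) shows that any $n$ quantities satisfying (10.) give the same coefficient of $x^K$.
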